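\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=20mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\setlist{topsep=5pt,itemsep=3pt,parsep=0pt,leftmargin=*}
\title{Deterministic Equal-Area Packings of\\Tails of Reciprocal Rectangles and Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Meir and Moser asked whether the rectangles $1/n\times1/(n+1)$, $n\ge1$, pack the unit square, and posed a companion question for the squares of side $1/n$. Jiang recently showed that the rectangles with $n\ge m$ pack a square of equal area when $m\ge10^{1000}$. We lower this threshold to $10^7$ and prove the same statement for the squares, which is the endpoint left open by Tao's theorem on sides $n^{-t}$, $1/2<t<1$. The construction is deterministic and uses only translations. It applies to any rectangles whose sides lie in $[1/(n+1),1/n]$, and to any container of the correct area that is made of finitely many rectangles of total semiperimeter at most $1/400$. We deduce that, for all large $k$, one can pack $k$ copies of the \emph{entire} Meir--Moser sequence into a square of area $k$. We also show that the exponent $1$ is critical: for every rational $t>1$, and for all but countably many real $t>1$, no tail of the squares of side $n^{-t}$ packs a rectangle of equal area. The original problem, with one copy and $m=1$, is not settled here.
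\end{abstract}

\section*{Introduction}

Meir and Moser \cite{MM} raised two problems in which the pieces have exactly the area of the container. One concerns the rectangles $R_n=[0,1/n]\times[0,1/(n+1)]$, $n\ge1$, and the unit square. The other concerns the squares of side $1/n$, $n\ge2$, and a rectangle of area $\pi^2/6-1$. Computations begun by Paulhus \cite{Pa} have placed the first $1.35\cdot10^{11}$ rectangles \cite{ZJ}.

Tao \cite{Tao} proved that late tails of the squares of side $n^{-t}$ pack a square of equal area when $1/2<t<1$, and remarked that his argument does not seem to reach $t=1$ or $t>1$. At $t=1$, Kislovskiy, Lerner and Senkevich \cite{KLS} obtained tail packings of both families under unproved assumptions on their Slack-Pack algorithm. The closest earlier result is that of Jiang \cite{Ji}, who used a randomized construction to pack $\{R_n:n\ge m\}$, with right-angle rotations, into a square of side $m^{-1/2}$ for every $m\ge10^{1000}$. We know of no earlier unconditional result for tails of the squares of side $1/n$.

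The present paper treats both families for $m\ge10^7$, and shows that tail packing generically fails for $t>1$. Several tools are borrowed. Rows of tiles and semiperimeter accounting come from Chalcraft \cite{Ch} and W\"astlund \cite{Wa}. Recursion on the gaps and endpoints of a row, with deliberate slack, appears in \cite{KLS,Ji}. Our bands are a variant of Tao's near-lattice arrangement. The new ingredient is that a small rectangle can be filled completely from a prescribed union of residue classes whose density is proportional to its perimeter. Different gaps then never compete for an index, and no equidistribution estimate is needed.

\section{Main theorems, conventions, and parameters}

A \emph{box} is a closed axis-parallel rectangle. Its longer side is its \emph{length}, its shorter side is its \emph{thickness}, and their sum is its \emph{semiperimeter} $\sigma$. A family \emph{perfectly packs} a set if its members lie in the set, have disjoint interiors, and cover it up to area zero. Fix any sequence of \emph{tiles}
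\begin{equation}\label{tiles}
T_n=[0,\alpha_n]\times[0,\beta_n],\qquad \frac1{n+1}\le\alpha_n,\beta_n\le\frac1n\qquad(n\ge1),
\end{equation}
and put $A_m=\sum_{n\ge m}|T_n|$. Both side sequences are nonincreasing, and $A_m\le1/(m-1)$ for $m\ge2$.

\begin{theorem}[Tail packing]\label{main}
Let $m\ge10^7$. Let $\Omega$ be a union of finitely many boxes with disjoint interiors, total area $A_m$, and total semiperimeter at most $1/400$. Then translates of the tiles $T_n$, $n\ge m$, one of each, perfectly pack $\Omega$.
\end{theorem}

A square of area $A_m$ has semiperimeter at most $2(m-1)^{-1/2}<1/400$, which gives the two principal cases.

\begin{corollary}[Rectangles and squares]
For every $m\ge10^7$, the rectangles $R_n$, $n\ge m$, perfectly pack a square of side $m^{-1/2}$, and the squares of side $1/n$, $n\ge m$, perfectly pack a square of area $\sum_{n\ge m}n^{-2}$. No rotations are needed.
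\end{corollary}

Theorem~\ref{main} covers every box of area $A_m$ and length at most $1/500$. This range is optimal up to a constant factor, since a box of that area and length at least $2$ is too thin to hold $T_m$. The freedom in the container also gives a result that includes the first tiles.

\begin{theorem}[Copies of the whole sequence]\label{copies}
For all but finitely many pairs $(k,m)$ of positive integers, a square of area $kA_m$ is perfectly packed by $k$ translates of each $T_n$, $n\ge m$. In particular, for all large $k$, a square of area $k$ is perfectly packed by $k$ copies of $\{R_n:n\ge1\}$.
\end{theorem}

\begin{theorem}[Exponents above one]\label{sharp}
There is a countable set $E$ of irrational numbers with the following property. If $t>1$, $t\notin E$ and $m\ge1$, then the squares of side $n^{-t}$, $n\ge m$, do not perfectly pack any rectangle, even if arbitrary rotations are allowed.
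\end{theorem}

\subsection{Proof overview: four steps and their purpose}

Packing tiles in order leaves small unused boxes. We fill each one completely as soon as it appears, using tiles from further along the sequence, and continue with the tiles that remain.

\begin{enumerate}[label=\textbf{Step \arabic*.}]
\item \textbf{Fill a thin box from one residue class.} A row indexed by an arithmetic progression leaves gaps of well separated thicknesses. Rows in these gaps use disjoint index ranges, and deeper rows use disjoint subclasses. Only the row ends stay empty (Section~\ref{sec:rows}).
\item \textbf{Fill any small box from a sparse set.} The row ends have small total semiperimeter, so Step 1 can be iterated. A box $B$ is filled from a set of indices of density at most $24\sigma(B)$ (Section~\ref{sec:boxes}).
\item \textbf{Place the other tiles in bands.} Near index $n$ we use bands of width $n^{-2/3}$. They leave boxes of semiperimeter $O(n^{-4/3})$ per index on average, which is summable (Section~\ref{sec:bands}).
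\item \textbf{Check the total density.} All the boxes left by Step 3 have total semiperimeter below $1/24$, so they can be given disjoint index sets (Sections~\ref{sec:constr} and~\ref{sec:threshold}).
\end{enumerate}
Theorems~\ref{copies} and~\ref{sharp} are proved in Sections~\ref{sec:copies} and~\ref{sec:sharp}.

\subsection{Objects and indexing}

Inside a box we may interchange the names of the two axes. We then write $w_n$ and $v_n$ for the width and height of $T_n$; these are $\alpha_n,\beta_n$ in some order. No tile is rotated, and we use only the symmetric hypothesis \eqref{tiles}. Boxes of area zero are ignored.

A \emph{reservoir} is a finite disjoint union of residue classes of integers whose moduli are distinct powers of two. Its \emph{density} is the sum of the reciprocals of these moduli. Thus $\mathbb Z$ is a reservoir of density $1$. By Lemma~\ref{kraft}, one can remove from a reservoir a smaller reservoir of any dyadic rational density that is available, and what remains is again a reservoir.

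\section{Rows indexed by a residue class}\label{sec:rows}

\textbf{Purpose of Step 1.} We define a recursion on thin boxes, prove that it never repeats an index, and bound what it leaves empty.

A \emph{job} $J=(B,C,C')$ consists of a box $B$ of width $\ell$ and height $h$, a residue class $C$ modulo $d$, and a residue class $C'\subseteq C$ modulo $q$, such that
\begin{equation}\label{job}
h\le\ell/4,\qquad 2\le d\le q,\qquad q\ell\le1/8.
\end{equation}
Put $k=\lfloor\ell/h\rfloor$. The \emph{row} of $J$ consists of the consecutive members $n_1<\dots<n_k$ of $C$ determined by
\[
\frac1h+id\le n_i+1<\frac1h+(i+1)d.
\]
Since $n_i\ge1/h+d/2$, these tiles have sides less than $h$. Place them side by side along the top of $B$, starting from the left. Below $T_{n_i}$ there remains a \emph{gap} $G_i$ of width $w_{n_i}$ and height $g_i=h-v_{n_i}>0$. On the right there remains an \emph{endpoint} box of width $\ell-\sum_iw_{n_i}$ and height $h$.

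Put $z_i=h(n_i+1)-1$. Since $(k+1)h\le\frac54\ell$, we have
\begin{equation}\label{z}
z_i<(i+1)dh\le\tfrac54d\ell\le\tfrac5{32},\qquad
\max\{g_i,\,h-w_{n_i}\}\le\frac{z_i}{n_i+1}\le z_iw_{n_i}\le z_ih.
\end{equation}
In particular,
\begin{equation}\label{range}
\frac1h<n_i<\frac{1+\frac54d\ell}{h}\le\frac{37}{32h}.
\end{equation}
Split $C'$ into its $k$ subclasses $C'_1,\dots,C'_k$ modulo $kq$. The \emph{children} of $J$ are $J_i=(G_i,C',C'_i)$. They are jobs, because $g_i\le w_{n_i}/4$ and $kqw_{n_i}\le kqh\le q\ell\le1/8$. Repeating the construction produces an infinite tree of jobs.

\begin{lemma}[No index is repeated]\label{distinct}
The rows of different jobs in the tree are disjoint.
\end{lemma}

\begin{proof}
By \eqref{range}, every index used by a job or its descendants exceeds the reciprocal of that job's height. We make three comparisons for an arbitrary job $J$.

(a) The row of $J$ lies below $2/h$. Its children have height at most $h/4$, so the rows of its strict descendants lie above $4/h$.

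(b) For $2\le i\le k$, \eqref{tiles} and \eqref{z} give
\[
g_i-g_{i-1}\ge\frac1{n_{i-1}+1}-\frac1{n_i}=\frac{d-1}{(n_{i-1}+1)n_i},\qquad
g_{i-1}<\frac{idh}{n_{i-1}+1}\le\frac{d\ell}{n_{i-1}+1}.
\]
Hence
\[
\frac{g_i}{g_{i-1}}>1+\frac1{2\ell n_i}\ge1+\frac{4q}{n_i}>1+\tfrac54qw_{n_i}.
\]
Applying \eqref{range} to $J_i$ shows that its row lies below $1/g_{i-1}$, and therefore entirely before the row of $J_{i-1}$.

(c) We have $g_i\ge g_1\ge(hn_1-1)/n_1\ge\frac{16}{37}dh^2$ and $qw_{n_i}\le qh\le1/32$. By \eqref{range}, the rows of all children lie below $3/(dh^2)$. Applying \eqref{z} to $J_i$ and then to $J$, a child of $J_i$ has height at most
\[
\tfrac54qw_{n_i}\,g_i\le\tfrac54qh\cdot\tfrac54d\ell h\le\tfrac{25}{128}dh^2.
\]
So the rows of all grandchildren and later descendants lie above $5/(dh^2)$.

Now take two different jobs, and let $J$ be their last common ancestor. If one of them is $J$, use (a). If both are children of $J$, use (b). If exactly one is a child, use (c). Otherwise they are strict descendants of different children $J_i$ and $J_j$, and their rows lie in the disjoint classes $C'_i$ and $C'_j$.
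\end{proof}

\begin{lemma}[Filling a thin box]\label{thin}
Let $B$ be an $\ell\times h$ box with $h\le\ell/4$, and let $C$ be a residue class modulo $q\ge2$ with $q\ell\le1/8$. Then $B$ is perfectly packed by tiles with distinct indices in $C\cap(1/h,\infty)$, together with countably many endpoint boxes of thickness at most $h$ and total semiperimeter at most
\[
2h+q\ell(2\ell+8h).
\]
For every $N>0$, the tiles of index at least $N$ have total area at most $4\ell/(3N)$.
\end{lemma}

\begin{proof}
Use the tree with root $(B,C,C)$. The jobs of generation $j$ have total width at most $\ell$ and heights at most $4^{-j}h$. Their total area tends to zero, so the tiles and endpoints perfectly pack $B$. The indices are distinct by Lemma~\ref{distinct}.

For an arbitrary job $J$, with parameters as in \eqref{job}, define
\[
S(J)=\sum_{i=1}^k\frac{z_i}{n_i+1},\qquad V(J)=\tfrac23d\ell^2+\tfrac83q\ell h.
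\]
By \eqref{z}, $S(J)$ bounds both $\sum_ig_i$ and $\sum_i(h-w_{n_i})$, and
\[
S(J)\le\tfrac12dh^2k(k+3)\le\tfrac12d\ell(\ell+3h).
\]
The children satisfy
\[
\sum_iV(J_i)\le\tfrac23qkh^2+\tfrac83kqh\sum_ig_i\le\tfrac23q\ell h+\tfrac13S(J).
\]
Since $d\le q$, it follows that
\[
S(J)+\sum_iV(J_i)\le\tfrac23d\ell^2+2d\ell h+\tfrac23q\ell h\le V(J).
\]
Thus the sum of $S$ over the whole tree is at most $V(\mathrm{root})$. The endpoint of $J$ has semiperimeter at most $2h+S(J)$, because $\ell<(k+1)h$. The heights of all jobs other than the root also sum to at most $V(\mathrm{root})$. The endpoints therefore have total semiperimeter at most twice the height of the root plus $3V(\mathrm{root})$, which is the stated bound.

Finally, by \eqref{range}, a tile $T_n$ and the gap below it form a column of height less than $4/(3n)$. Any two such columns are nested or have non-overlapping horizontal projections. The maximal columns belonging to indices $n\ge N$ contain all tiles with these indices, and have total area at most $4\ell/(3N)$.
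\end{proof}

\section{Endpoint recursion and the density budget}\label{sec:boxes}

\textbf{Purpose of Step 2.} An endpoint need not be thin. One well chosen tile, however, removes an almost square piece from any box and leaves a thin gap to which Lemma~\ref{thin} applies.

\begin{lemma}[One peeling step]\label{peel}
Let $B$ have length $\ell$ and thickness $h\le10^{-4}$. Let $q$ be the power of two with $1/16<qh\le1/8$, and let $C$ be any residue class modulo $q$. For some $w\in[h/2,h]$, the box $B$ is perfectly packed by tiles with distinct indices in $C\cap[1/h,\infty)$, one remainder box $(\ell-w)\times h$, and countably many endpoint boxes of thickness at most $h$. The total semiperimeter $e$ of the endpoints satisfies
\begin{equation}\label{budget}
e\le\tfrac23w,\qquad \frac1q+24e\le23.7\,w.
\end{equation}
For every $N>0$, the tiles of index at least $N$ have total area at most $1/(6qN)$.
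\end{lemma}

\begin{proof}
Take the length of $B$ to be horizontal. Put $c=qh$, let $n$ be the least member of $C$ with $n\ge1/h$, and put $\varepsilon=h(n+1)-1$. Then $0<\varepsilon<c+h\le1.01c$. Place $T_n$ in the upper left corner and write $w=w_n$, so that $h/(1+\varepsilon)\le w\le h$.

The gap below the tile has width $w$ and height $g=h-v_n\le\varepsilon/(n+1)\le\varepsilon w$. If $g>0$, apply Lemma~\ref{thin} to this gap and the class $C$. The indices so used exceed $1/g>n$. We have $qg\le\varepsilon c$ and $w+g=h+w_n-v_n\le h(1+h)$. Therefore
\[
e\le2g+w\bigl(2q(w+g)+6qg\bigr)\le w(4.04c+6.06c^2)\le\tfrac23w.
\]
Also $1/q=h/c\le w(1/c+1.01)$. Hence $1/q+24e$ is at most $w$ times
\[
\frac1c+1.01+24(4.04c+6.06c^2).
\]
This function is convex. It is less than $23.64$ at $c=1/16$ and less than $23.41$ at $c=1/8$, which proves \eqref{budget}.

If $n\ge N$, all the tiles lie in a column of area $wh\le4w/(3N)$. If $n<N$, Lemma~\ref{thin} gives the same bound for those of index at least $N$. Since $w\le1/(8q)$, the last assertion follows.
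\end{proof}

\begin{lemma}[Filling a box from a reservoir]\label{fill}
Let $B$ be a box of thickness $h\le10^{-4}$, and let $\mathcal R$ be a reservoir of density $\delta\ge23.7\,\sigma(B)$. Then $B$ is perfectly packed by tiles with distinct indices in $\mathcal R\cap[1/h,\infty)$. For every $N>0$, those of index at least $N$ have total area at most $\delta/(6N)$.
\end{lemma}

\begin{proof}
Keep a countable list of pending boxes, initially just $B$. At each step choose a pending box $B'$, remove from the reservoir a class of the modulus $q$ required by Lemma~\ref{peel}, and replace $B'$ by its remainder and endpoints. Order the steps diagonally, so that every box that ever appears is eventually chosen. All these boxes have thickness at most $h$.

We claim that the density of the reservoir is always at least $23.7$ times the total pending semiperimeter. If this holds before a step, the required class is available by Lemma~\ref{kraft}, since $1/q<8\sigma(B')$. The step lowers the pending semiperimeter by at least $w-e$. It lowers the density by $1/q$, which is at most $23.7(w-e)$ by \eqref{budget}. This proves the claim. Different steps use disjoint classes, so no index is repeated. Summing the area bounds of Lemma~\ref{peel} gives $\delta/(6N)$.

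It remains to prove that $B$ is covered. For a box $B'$ that appears in the process, let $U(B')$ be the area of the part of $B'$ that is never covered. Put $\lambda=\sup U(B')/\sigma(B')\le h$. Follow the chain consisting of $B'$ and its successive remainders. The widths $w$ peeled along it sum to at most $\sigma(B')$. Since each thickness is at most $2w$, the chain either ends or has areas tending to zero. So $U(B')$ is the sum of $U$ over the endpoints produced along the chain, and these have total semiperimeter at most $\frac23\sigma(B')$. Thus $\lambda\le\frac23\lambda$, and $\lambda=0$.
\end{proof}

\section{The geometry of bands}\label{sec:bands}

\textbf{Purpose of Step 3.} The tiles not used by Lemma~\ref{fill} form an irregular subsequence. We arrange them in rows that slide together, as in \cite[Section 3]{Tao}, and obtain estimates that tolerate this irregularity.

Suppose that we have an infinite set of \emph{free} indices. An index ceases to be free when its tile is placed. Other indices may also be withdrawn between rows, provided that infinitely many remain. A \emph{band} is a box $[0,W]\times[0,b]$. It is opened when the least free index is $n$, where $W,b>1/n$. Throughout, $N$ denotes the current least free index, and
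\[
\Delta=\frac1n-\frac1N,\qquad \tau=\frac Nn-1=N\Delta.
\]
Every tile placed so far in the band has both sides in $[1/N,1/n]$.

After a row of $M$ tiles, the part of the band already dealt with will be a staircase
\begin{equation}\label{stair}
\bigcup_{i=1}^M[x_{i-1},W]\times[0,y_i],\qquad 0=x_0<\dots<x_M\le W,\qquad y_1\le\dots\le y_M\le b,
\end{equation}
where $x_i-x_{i-1}$ is the width of the $i$th tile of that row. Put $y_i=y_M$ for $i>M$. Initially $M=0$ and all levels $y_i$ are zero.

\paragraph{Adding a row.} Suppose that $y_M+v_N\le b$. Take free indices in increasing order for as long as the total width is at most $W$. This gives $M'$ tiles. List them in decreasing order of index, so that their widths and heights are nondecreasing. Let $x'_i$ be the total width of the first $i$ tiles, and let $y'_i$ be $y_i$ plus the height of the $i$th tile. Place that tile at $[x'_{i-1},x'_i]\times[y_i,y'_i]$. The row creates the following \emph{offcuts}:
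\[
\text{the holes }[x'_i,x_i]\times[y_i,y_{i+1}]\quad(1\le i<M),\qquad
\text{the seam }[x'_{M'},W]\times[y_{M'},y'_{M'}].
\]

\paragraph{Closing the band.} If $y_M+v_N>b$, the rest of the band is divided into further offcuts:
\[
\text{the caps }[x_{i-1},x_i]\times[y_i,y_M]\quad(1\le i<M),\qquad
\text{the lid }[0,W]\times[y_M,b].
\]

\begin{lemma}[Exact decomposition]\label{decomp}
At least one row is laid. After each row, the tiles and offcuts perfectly pack a staircase \eqref{stair}; after closing, they perfectly pack the band. Each offcut has thickness at most $\max\{\Delta,1/N\}$, evaluated immediately after its creation.
\end{lemma}

\begin{proof}
The first row fits because $W,b>1/n$. No new tile is wider than a tile of the preceding row, so $M'\ge M$ and $x'_i\le x_i$ for $i\le M$. The levels $y'_i$ are nondecreasing, and the largest is at most $b$.

Consider the intermediate staircase with the new breakpoints $x'_i$ and the old levels $y_i$. At heights between $y_i$ and $y_{i+1}$, it occupies $[x'_i,W]$, whereas the old staircase occupies $[x_i,W]$. Their difference therefore consists exactly of the holes. Raising its levels to $y'_i$ adds exactly the new tiles and the seam. The caps and the lid make up the region above the final staircase.

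The level $y_1$ is the sum over the rows of the smallest height, and $y_M$ is the sum of the largest height. The largest height in a row is at most the smallest height in the preceding row. Telescoping gives
\begin{equation}\label{levels}
y_M-y_1\le\Delta.
\end{equation}
This bounds the heights of holes and caps. The seam has width less than $w_N\le1/N$, because $T_N$ did not fit in the row. The lid has height less than $v_N\le1/N$.
\end{proof}

\begin{lemma}[Semiperimeter of the offcuts]\label{cost}
Immediately after any row, or after closing, the offcuts created so far in the band have total semiperimeter at most
\begin{equation}\label{costeq}
2W+2y_1+s+\Delta+\tau\bigl(\tfrac12W^2n+2W+b\bigr).
\end{equation}
Here $s$ is the height of the lid, or zero if the band is still open.
\end{lemma}

\begin{proof}
A seam has height equal to the largest height in its row, and width at most the smallest height in that row. The seams thus contribute at most $y_M+y_1\le2y_1+\Delta$.

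For fixed $i$, the widths of the holes in position $i$ telescope. The first value of $x_i$ is at most $\min\{i/n,W\}$, and the last is at least $i/N$. Their sum is therefore at most $\varphi(i)$, where
\[
\varphi(x)=\min\{x/n,W\}-x/N\qquad(0\le x\le WN).
\]
The graph of $\varphi$ bounds a triangle of area $\frac12W^2(N-n)$ and height at most $W\tau$. A sum of a nonnegative unimodal function over integers is at most its integral plus its maximum. So the hole widths total at most $\frac12W^2n\tau+W\tau$.

By \eqref{levels}, the heights of the holes created by one row sum to at most $\Delta$. There are at most $bN$ rows, so the hole heights total at most $b\tau$. The caps contribute at most $W+M\Delta\le W+W\tau$, and the lid contributes $W+s$. Adding these bounds gives \eqref{costeq}.
\end{proof}

\section{The construction and its area accounting}\label{sec:constr}

\textbf{Beginning Step 4.} Fix $m$ and $\Omega$ as in Theorem~\ref{main}. We maintain a finite list of \emph{primary boxes}, initially the boxes forming $\Omega$, and a reservoir, initially $\mathbb Z$. An index $\nu\ge m$ is free until $T_\nu$ has been placed. A \emph{stage} begins with least free index $n$ and any primary box, of length $a$ and thickness $b$.

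\begin{enumerate}
\item If $b\le1/n$, remove this box from the list and declare it an offcut.
\item Otherwise put $W=\min\{a,n^{-2/3}\}$ and cut off a band $W\times b$. Keep the remaining $(a-W)\times b$ box as a primary box. Lay rows in the band until it closes.
\end{enumerate}

Every offcut $B$ is filled before the next row or stage. To fill it, remove from the reservoir a smaller reservoir whose density is a dyadic rational in $[23.7\,\sigma(B),\,24\,\sigma(B)]$, and apply Lemma~\ref{fill}. All the indices used in that packing then cease to be free.

Section~\ref{sec:threshold} proves that the reservoir always suffices. The estimates before that conclusion concern any finite run in which it has sufficed so far, and they include offcuts just created and not yet filled.

The reservoirs already assigned have total density at most $1$. By Lemma~\ref{fill}, for every $x>0$,
\begin{equation}\label{sparse}
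\text{the tiles of index at least $x$ placed in offcuts have total area at most }\frac1{6x}.
\end{equation}
Since $A_x\ge1/(x+1)$ for integers $x\ge1$, and the bands contain only finitely many tiles, infinitely many indices remain free.

Between stages, everything outside the primary boxes has been perfectly packed. The primary boxes therefore have the same total area as the free tiles. In particular, the list is never empty, and at the start of a stage $b^2\le A_n\le1/(n-1)$. As $n\ge10^7$, we obtain
\begin{equation}\label{numbers}
n^{-1/3}<0.004642,\qquad b\le0.069\,n^{-1/3},\qquad Wb\le0.069/n.
\end{equation}

\begin{lemma}[Index span and absence of conflicts]\label{span}
Throughout a band, $N<4n/3$. Every band closes after finitely many rows, and no index is used twice in the construction.
\end{lemma}

\begin{proof}
Earlier bands used only indices below $n$. So each index in $[n,N)$ has been used in the present band or in an offcut. By \eqref{sparse} and \eqref{numbers},
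\[
\frac1{n+1}-\frac1{N+1}\le\sum_{\nu=n}^{N-1}|T_\nu|\le\frac{0.069+1/6}{n}.
\]
This gives $1/N>3/(4n)$, and in particular bounds the number of rows.

It also gives $\Delta<1/N$. By Lemma~\ref{decomp} and the first rule of a stage, every offcut has thickness at most $1/N$, where $N\ge m$ is the least free index at its creation. Lemma~\ref{fill} therefore applies and uses only indices at least $N$, whereas all earlier band tiles have indices below $N$. Different offcuts use disjoint reservoirs, and later rows use only free indices.
\end{proof}

\section{The total budget and the threshold \texorpdfstring{$10^7$}{10\^{}7}}\label{sec:threshold}

\textbf{Completing Step 4.} We charge each offcut partly to the advance of the least free index and partly to the shrinking of the primary boxes.

\begin{lemma}[Total semiperimeter]\label{total}
Let $P$ be the total semiperimeter of the initial boxes. At every point of the construction, the offcuts created so far have total semiperimeter at most $7.8\,m^{-1/3}+2.01P$.
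\end{lemma}

\begin{proof}
Consider a band, open or closed, immediately after it has created offcuts. Let $D$ be the decrease in the total semiperimeter of the primary list caused by cutting off this band. We claim that its offcuts have total semiperimeter at most
\begin{equation}\label{charge}
7.8\,(n^{-1/3}-N^{-1/3})+2.01D.
\end{equation}
By \eqref{numbers} and $\Delta\le\tau/n$, the last terms of \eqref{costeq} satisfy
\[
\Delta+\tau\bigl(\tfrac12W^2n+2W+b\bigr)
\le\tau n^{-1/3}\bigl(n^{-2/3}+\tfrac12+2n^{-1/3}+0.069\bigr)\le0.58\,\tau n^{-1/3}.
\]
If $W=a<n^{-2/3}$, then $D=a+b$, and $y_1+s\le b$ gives $2W+2y_1+s\le2D$.

If $W=n^{-2/3}$, then $D\ge W$, and $s\le1/n$ gives $2W+s\le2.01D$. In this case the tiles of each row have total width more than $W-1/n$. Comparing areas,
\[
\Bigl(W-\frac1n\Bigr)y_1\le\sum_{\nu=n}^{N-1}\frac1{\nu^2}\le\Bigl(1+\frac1n\Bigr)\Delta,
\qquad\text{so}\qquad
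2y_1\le\frac{2.01\Delta}{W}=2.01\,n^{-1/3}\frac{\tau}{1+\tau}.
\]

In both cases, \eqref{charge} follows from
\[
0.58\,\tau+\frac{2.01\,\tau}{1+\tau}\le7.8\bigl(1-(1+\tau)^{-1/3}\bigr)\qquad(0\le\tau\le1/3),
\]
where the range of $\tau$ comes from Lemma~\ref{span}. Both sides vanish at $\tau=0$. With $z=(1+\tau)^{2/3}\in[1,5/4]$, the comparison of their derivatives reads $0.58z^2+2.01/z\le2.6$. The left side is convex, equals $2.59$ at $z=1$, and is less than $2.52$ at $z=5/4$. This proves \eqref{charge}.

A primary box that is declared an offcut contributes exactly the resulting decrease $D$. The decreases sum to at most $P$. The intervals $[n,N)$ of different bands are disjoint and lie in $[m,\infty)$. Summing over the stages proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $m\ge10^7$ and $P\le1/400$,
\[
7.8\,m^{-1/3}+2.01P<0.03621+0.00503<\frac1{24}.
\]
By Lemma~\ref{total}, the densities requested up to any point, including the current request, sum to less than $1$. By Lemma~\ref{kraft} there is no first request that fails, and the construction continues indefinitely.

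A stage of the first kind shortens the primary list, and no stage lengthens it. Hence infinitely many bands are opened. Each uses the least free index, so every $T_n$ with $n\ge m$ is eventually placed. No tile is ever moved, and by Lemma~\ref{span} none is used twice. The tiles lie in $\Omega$, have disjoint interiors, and have total area $A_m=|\Omega|$. The packing is therefore perfect.
\end{proof}

The argument needs $7.8\,m^{-1/3}+2.01P\le1/24$, which fails by a wide margin for the unit square. It leaves the tails with $m<10^7$ undecided, including the original Meir--Moser problem.

\section{Copies of the whole sequence}\label{sec:copies}

With many copies, the large tiles can be placed on shelves and the waste can be shared among the copies of the tail.

\begin{proof}[Proof of Theorem~\ref{copies}]
Put $\mu=\max\{m,10^7\}$ and $A=A_\mu$, so that $6\sqrt A<1/400$.

We first note how to divide a box $L\times H$ with $L,H\ge\sqrt A$ into parts of prescribed areas, each at most $A$, that sum to $LH$. Cut it into horizontal strips of a common height $\eta\in[\sqrt A/2,\sqrt A]$. Then run through the strips in order, cutting off the prescribed areas by vertical cuts. Each part has total width at most $A/\eta\le2L$. It thus consists of at most three boxes, of total semiperimeter at most $3\eta+A/\eta\le4\sqrt A$.

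If $m\ge10^7$, divide the square of area $kA$ in this way into $k$ parts of area $A$, and apply Theorem~\ref{main} to each. This works for every $k\ge1$.

It remains to treat each of the finitely many $m<10^7$ for large $k$. Implied constants below are independent of $k$. Let $L=\sqrt{kA_m}$ be the side of the square. For each $n$ with $m\le n<\mu$, place the $k$ copies of $T_n$ on shelves of size $L\times\beta_n$, filling each shelf as far as possible before starting another. There are $O(\sqrt k)$ shelves. The unused part of a full shelf is a box with sides at most $1$. For each $n$, at most one shelf is not full, and its unused part fits in an $L\times1$ box. All the unused parts can therefore be cut into $O(\sqrt k)$ \emph{scraps}, each a box with sides at most $\sqrt A$.

The shelves have total area $k(A_m-A)+O(\sqrt k)$. For large $k$ they fit in the square and leave a box $L\times H$ with $LH=kA-O(\sqrt k)$, so that $H\ge\sqrt A$. Moreover, there are at most $k$ scraps. Form $k$ groups with at most one scrap each, and divide the $L\times H$ box so as to bring every group to area exactly $A$. Each group has total semiperimeter at most $6\sqrt A$. Theorem~\ref{main} packs one copy of $\{T_n:n\ge\mu\}$ into it.
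\end{proof}

\section{Exponents above one}\label{sec:sharp}

For $t>1$ the side lengths are summable, so almost every line meets only finitely many squares. This use of the Borel--Cantelli lemma follows Wesler's argument for packings by disks \cite{We}.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Suppose that squares $S_n$ of side $n^{-t}$, $n\ge m$, perfectly pack $Q=[0,W]\times[0,H]$, where $t>1$.

We first show that all the squares are axis-parallel. The distributional gradient of $\mathbf 1_{S_n}$ is a vector measure without atoms, carried by the edges of $S_n$, of total mass $4n^{-t}$. These masses are summable, so $\nabla\mathbf 1_Q=\sum_n\nabla\mathbf 1_{S_n}$ as measures. Let $U$ be the union of the squares sharing one tilted orientation. Then $\nabla\mathbf 1_U$ is carried by countably many segments in the two corresponding directions. By the identity above, it is also carried by countably many segments in other directions. The two carriers meet in a countable set, so $\nabla\mathbf 1_U=0$. As $U$ is bounded, it has area zero, and there are no such squares.

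By the Borel--Cantelli lemma and Fubini's theorem, almost every horizontal line through $Q$ contains no edge, meets only finitely many squares, and has its intersection with $Q$ covered by them up to length zero. The finite set $F$ of indices met by such a line satisfies
\begin{equation}\label{line}
\sum_{n\in F}n^{-t}=W.
\end{equation}
Every square is met by such a line, so every $n\ge m$ belongs to a finite set $F$ satisfying \eqref{line}. In particular, two different finite sets $F,F'$ satisfy it. Hence $t$ is a zero of the entire function $\sum_{n\in F}n^{-z}-\sum_{n\in F'}n^{-z}$, which is not identically zero. There are countably many such functions. Let $E$ be the countable set of their irrational real zeros. It remains to exclude rational $t$.

If $t$ is an integer, then $W$ is rational by \eqref{line}, and so is $H$ by symmetry. But $WH=\zeta(2t)-\sum_{n<m}n^{-2t}$ is irrational, since $\zeta(2t)$ is a nonzero rational multiple of $\pi^{2t}$.

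Finally, let $t=r/s$ in lowest terms with $s\ge2$. Each $n^{-t}$ is a positive rational multiple of $j(n)^{1/s}$, where $j(n)$ is a positive integer free of $s$th powers. Besicovitch's theorem \cite{Be} states that the positive real $s$th roots of such integers are linearly independent over $\mathbb Q$. As all coefficients in \eqref{line} are positive, the finite set $\{j(n):n\in F\}$ is determined by $W$. Thus $j(n)$ takes only finitely many values for $n\ge m$. This is impossible, because $j(p)$ is a positive power of $p$ for every prime $p$.
\end{proof}

\appendix
\section{Splitting a reservoir}

The following is the Kraft--Chaitin allocation argument \cite{Cha}, stated for residue classes.

\begin{lemma}[Dyadic allocation]\label{kraft}
Let $\mathcal R$ be a reservoir of density $\delta$, and let $\delta'\in(0,\delta]$ be a dyadic rational. Then $\mathcal R$ is the disjoint union of reservoirs of densities $\delta'$ and $\delta-\delta'$. If $\delta'=1/q$, the first is a single class modulo $q$.
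\end{lemma}

\begin{proof}
Suppose first that $\delta'=1/q$. Some class of $\mathcal R$ has modulus at most $q$, since finitely many distinct terms among $1/(2q),1/(4q),\dots$ sum to less than $1/q$. Choose such a class with the largest modulus $q_0$. If $q_0=q$, remove it. Otherwise split it into classes with moduli $2q_0,4q_0,\dots,q/2,q,q$, and remove one of the two classes modulo $q$. By the choice of $q_0$, the remaining moduli are distinct. For general $\delta'$, repeat this for each term of its binary expansion. The removed classes then also have distinct moduli.
\end{proof}

\begin{thebibliography}{99}
\bibitem{MM} A.~Meir and L.~Moser, On packing of squares and cubes, \emph{J. Combin. Theory} 5 (1968), 126--134.
\bibitem{Pa} M.~M.~Paulhus, An algorithm for packing squares, \emph{J. Combin. Theory Ser. A} 82 (1998), 147--157.
\bibitem{ZJ} M.~Zhu and A.~Jo\'os, Packing $1.35\cdot10^{11}$ rectangles into a unit square, arXiv:2211.10356 (2022).
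\bibitem{Tao} T.~Tao, Perfectly packing a square by squares of nearly harmonic sidelength, \emph{Discrete Comput. Geom.} 71 (2024), 1178--1189.
\bibitem{KLS} A.~D.~Kislovskiy, E.~Yu.~Lerner and I.~A.~Senkevich, Slack-Pack algorithm for Meir--Moser packing problem, \emph{Lobachevskii J. Math.} 47 (2026), 2346--2363.
\bibitem{Ji} Y.~Jiang, Packing tails of reciprocal rectangles into squares of equal area, arXiv:2609.28791 (2026).
\bibitem{Ch} A.~Chalcraft, Perfect square packings, \emph{J. Combin. Theory Ser. A} 92 (2000), 158--172.
\bibitem{Wa} J.~W\"astlund, Perfect packings of squares using the stack-pack strategy, \emph{Discrete Comput. Geom.} 29 (2003), 625--631.
\bibitem{We} O.~Wesler, An infinite packing theorem for spheres, \emph{Proc. Amer. Math. Soc.} 11 (1960), 324--326.
\bibitem{Be} A.~S.~Besicovitch, On the linear independence of fractional powers of integers, \emph{J. London Math. Soc.} 15 (1940), 3--6.
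\bibitem{Cha} G.~J.~Chaitin, A theory of program size formally identical to information theory, \emph{J. ACM} 22 (1975), 329--340.
\end{thebibliography}

\end{document}
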